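\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\title[The nonlinear ergodic theorem without uniform convexity]{The nonlinear ergodic theorem\\ without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ces\`aro means of a nonexpansive map with relatively weakly compact orbits converge weakly in every Banach space with Opial's property, and also in~$L^1$. In particular, every separable reflexive space has an equivalent norm for which Baillon's theorem holds. The proofs split each orbit into an almost periodic part and a part that is weakly null in density. For almost nonexpansive sequences in stable spaces we obtain a necessary and sufficient condition.
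\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space, let $C\subseteq X$ be non-empty, and let $T:C\to C$ be nonexpansive, so that $\norm{Tx-Ty}\leq\norm{x-y}$ holds on~$C$. Convexity of~$C$ is assumed only where we say so. We study the Ces\`aro means
\begin{equation*}
S_nx:=\frac1n\sum_{i=0}^{n-1}T^ix.
\end{equation*}
Recall that $X$ has \emph{Opial's property}~\cite{Opial} if
\begin{equation}\label{eq:opial}
\liminf_{n\to\infty}\norm{z_n-z}<\liminf_{n\to\infty}\norm{z_n-z'}\quad\text{whenever $z_n\to z$ weakly and $z'\neq z$}.
\end{equation}
The nonlinear ergodic theorem was found by J.-B.~Baillon~\cite{Baillon} in Hilbert space. Its standard form in Banach spaces is due to R.~Bruck and S.~Reich (for the first alternative below) and to N.~Hirano (for the second):

\begin{theorem}[\cite{Bruck79,Reich,Hirano}]\label{thm:classical}
Let $X$ be uniformly convex, and assume that its norm is Fr\'echet differentiable or that it has Opial's property. If $C$ is closed and convex and $T$ has a fixed point, then $S_nT^kx$ converges weakly to a fixed point as $n\to\infty$, uniformly in~$k$, for every $x\in C$.
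\end{theorem}

Differentiability can be replaced by the Kadec--Klee property of the dual~\cite{KKR}. Strong convergence fails in general, even for firmly nonexpansive maps on Hilbert space~\cite{BauschkeTung}. K.~Kobayasi and I.~Miyadera~\cite{KobMiy} obtained it in uniformly convex spaces when the sequences $(\norm{T^nx-T^{n+i}x})_n$ converge uniformly in~$i$. A.~Freund and U.~Kohlenbach have made this result quantitative~\cite{FK}, and they have given a rate for the asymptotic regularity of the means~\cite{FK2}.

The Banach space results just quoted rest on an inequality of Bruck~\cite{Bruck79,Bruck81}, analysed in~\cite[Section~2]{FK}, which says that $T$ is almost affine wherever it is almost isometric. This inequality comes from uniform convexity and fails already in the plane with the maximum norm. The linear mean ergodic theorem, by contrast, needs nothing beyond weak compactness of orbits. Outside uniformly convex spaces, the earlier nonlinear ergodic theorems that we know of either require norm compact orbits (see~\cite{MiyakeTakahashi}) or concern order preserving operators on~$L^1$ that also decrease the $L^\infty$-norm~\cite{KrengelLin,KLW}.

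Our aim is to dispense with uniform convexity. Call a bounded sequence $(r_n)$ in~$X$ \emph{weakly null in density} if
\begin{equation}\label{eq:density}
\lim_{n\to\infty}\,\sup_{k\in\N}\,\frac1n\sum_{i=0}^{n-1}|\varphi(r_{k+i})|=0\quad\text{for all }\varphi\in X^*.
\end{equation}
Call a point \emph{almost periodic} if it lies in a norm compact set $G\subseteq C$ with $T(G)=G$, and write $A$ for the set of these points. The first main result is the following.

\begin{theorem}\label{thm:opial}
Assume that $X$ has Opial's property, that $C$ is weakly closed, and that the orbits of~$T$ are relatively weakly compact.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $x\in C$ there is a unique point $Rx\in A$ such that $(T^nx-T^nRx)$ is weakly null in density. The map $R$ is a nonexpansive retraction of $C$ onto~$A$ that commutes with~$T$.
\item For each $x\in C$, the means $S_nT^kx$ converge weakly to a point~$Px$, uniformly in~$k$. The map $P$ is nonexpansive with $PT=P$.
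\item If $C$ is convex and $X$ is strictly convex, then $Px$ is a fixed point of~$T$.
\end{enumerate}
The same holds for the weak$^*$ topology of a separable dual space, if weak notions are replaced by weak$^*$ notions in the hypotheses and conclusions, including~\eqref{eq:opial} and~\eqref{eq:density}.
\end{theorem}

The theorem covers all $\ell^p$-sums of finite dimensional spaces, with the weak topology for $1<p<\infty$ and the weak$^*$ topology for $p=1$. Many of these spaces have no equivalent uniformly convex norm. Part~(a) is a nonlinear form of the Jacobs--de~Leeuw--Glicksberg decomposition (see~\cite[Section~2.4]{Krengel}), and it yields weighted ergodic theorems of Wiener--Wintner type as well (Lemma~\ref{lem:means}). Convergence in density cannot be improved to weak convergence in~(a), as weakly mixing operators that are not mixing show. Strict convexity is needed in~(c): for $T(s,t)=(-s,|s|)$ on the plane with the maximum norm, the orbit of $(1,1)$ has mean $(0,1)$, which is not fixed.

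Only superreflexive spaces admit uniformly convex norms. Opial's property imposes no such restriction, and we obtain:

\begin{corollary}\label{cor:renorm}
Every separable Banach space has an equivalent norm with the following property: if $T$ is nonexpansive in this norm and $C$ is weakly compact and convex, then $S_nT^kx$ converges weakly to a fixed point, uniformly in~$k$, for all $x\in C$. In particular, every separable reflexive space can be renormed so that the conclusion of Theorem~\ref{thm:classical} holds.
\end{corollary}

The space $L^1[0,1]$ has neither Opial's property nor any strict convexity. To reach it we prove a second theorem, which uses nothing about~$T$ except the distances along one orbit. Following B.~Djafari Rouhani~\cite{Rouhani}, who treated Hilbert space, we call a bounded sequence $(x_n)$ \emph{almost nonexpansive} if there are $\varepsilon_n\to0$ with
\begin{equation}\label{eq:almost-ne}
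\norm{x_{n+t}-x_{l+t}}\leq\norm{x_n-x_l}+\varepsilon_n\quad\text{for all $n\leq l$ and $t\geq0$}.
\end{equation}
Bounded orbits of~$T$ are examples. So are bounded sequences $(z_n)$ that are \emph{asymptotically equilateral}, in the sense that $\norm{z_n-z_l}$ has a limit as $n,l\to\infty$ with $n\neq l$. Such a sequence can be rearranged freely, so it obstructs the ergodic theorem if it has two weak cluster points. We show that there is no other obstruction when $X$ is \emph{stable} in the sense of J.-L.~Krivine and B.~Maurey~\cite{KM}. This means that
\begin{equation*}
\lim_{n\to p}\lim_{l\to q}\norm{u_n-v_l}=\lim_{l\to q}\lim_{n\to p}\norm{u_n-v_l}
\end{equation*}
for all bounded sequences $(u_n),(v_l)$ and all ultrafilters $p,q$ on~$\N$. Every $L^r$-space with $1\leq r<\infty$ is stable~\cite{KM}.

\begin{theorem}\label{thm:stable}
For a stable Banach space~$X$, the following are equivalent.
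\begin{enumerate}[label=\textup{(\roman*)}]
\item Every relatively weakly compact, asymptotically equilateral sequence in~$X$ converges weakly.
\item Every relatively weakly compact, almost nonexpansive sequence in~$X$ has the form $x_n=a_n+r_n$, where $(\varphi(a_n))$ is almost periodic for each $\varphi\in X^*$ and $(r_n)$ is weakly null in density.
\item The Ces\`aro means of every relatively weakly compact, almost nonexpansive sequence in~$X$ converge weakly.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:L1}
Let $C$ be an arbitrary subset of $L^r(\mu)$ with $1\leq r\leq2$. If the orbit of~$x$ is relatively weakly compact, then $S_nT^kx$ converges weakly, uniformly in~$k$. This statement is false in $L^r[0,1]$ for every $2<r<\infty$.
\end{corollary}

For a finite measure, a nonexpansive operator on $L^1$ that decreases the $L^\infty$-norm has uniformly integrable orbits. In this case the corollary thus removes the order assumption from the mean ergodic theorems in~\cite{KrengelLin,KLW}. The limit need not be a fixed point, since $T$ may have none~\cite{Alspach}. In Section~\ref{sect:L1} we also extend the theorem of Kobayasi and Miyadera to~$L^1$.

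Some geometric hypothesis is unavoidable. A recent preprint~\cite{OpenAI} establishes the fixed point property for all reflexive spaces, but the ergodic theorem does not extend that far. In Section~\ref{sect:example} it is shown to fail for an equivalent norm on~$\ell^2$ that is uniformly smooth, is locally uniformly convex, and satisfies~\eqref{eq:opial} with $\leq$ in place of~$<$.

We end the introduction with a word on method and sources. In proving convergence we never move an average past~$T$. Instead, we regard Banach limits as invariant measures on a space of ultrafilters, and we use that a quantity which decreases under the shift is almost everywhere unchanged by it. For Theorem~\ref{thm:opial} this quantity is the asymptotic radius, a tool that goes back to Opial~\cite{Opial}. That nonexpansive maps act isometrically on compact limit sets is classical~\cite{Edelstein,DafermosSlemrod}. The link between stability and weak compactness is from~\cite{KM}, and the embedding of $L^1$ into Hilbert space that we use is the standard one for metrics of negative type. The closest earlier structure theorems for non-compact orbits are those of Bruck~\cite{Bruck78} in Hilbert space and of W.~Ruess and W.~Summers~\cite{RuessSummers} under the hypothesis of Kobayasi and Miyadera.

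\section{Almost periodicity and invariant measures}\label{sect:ap}

Write $\N^*$ for the compact space of free ultrafilters on~$\N$. For a bounded real sequence $(s_n)$, the function $q\mapsto\lim_{n\to q}s_n$ is continuous on~$\N^*$. The shift $q\mapsto q+1$, characterised by $\lim_{n\to q+1}s_n=\lim_{n\to q}s_{n+1}$, is a homeomorphism of~$\N^*$. By an \emph{invariant measure} we mean a Radon probability measure on $\N^*$ that is preserved by the shift. By the Riesz representation theorem, the Banach limits are precisely the functionals
\begin{equation*}
(s_n)\mapsto\int_{\N^*}\lim_{n\to q}s_n\,\mathrm dm(q)
\end{equation*}
with $m$ invariant. In particular, invariant measures exist.

\begin{lemma}\label{lem:lorentz}
Let $(r_n)$ be bounded. Assume that, for every invariant measure~$m$, we have $r_n\to0$ weakly along $m$-almost every~$q$. Then $(r_n)$ is weakly null in density.
\end{lemma}
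\begin{proof}
All Banach limits of $(|\varphi(r_n)|)$ vanish. By Lorentz's theorem~\cite{Lorentz}, this is equivalent to~\eqref{eq:density}.
\end{proof}

A two-sided sequence in a Banach space is \emph{almost periodic} if its translates form a relatively compact set in the supremum norm. Equivalently, it extends to a continuous function on the Bohr compactification~$b\Z$. The Ces\`aro means of such a sequence converge in norm, uniformly over all translates. In the scalar case it is a uniform limit of trigonometric polynomials, and it vanishes if it is non-negative with mean zero. We use the same term for restrictions to~$\N$.

\begin{lemma}\label{lem:means}
Let $(x_n)$ be relatively weakly compact. Assume $x_n=a_n+r_n$, where $(\varphi(a_n))$ is almost periodic for all $\varphi\in X^*$ and $(r_n)$ is weakly null in density.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The means $\frac1n\sum_{i<n}x_{k+i}$ converge weakly, uniformly in~$k$.
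\item If $(b_i)$ is a bounded real sequence such that $\frac1n\sum_{i<n}b_i\lambda^i$ converges for all complex~$\lambda$ with $|\lambda|=1$, then $\frac1n\sum_{i<n}b_ix_i$ converges weakly.
\end{enumerate}
\end{lemma}
\begin{proof}
By Krein's theorem all these means lie in a weakly compact set, so it suffices to test them against a fixed~$\varphi$. The contribution of $(r_n)$ tends to zero by~\eqref{eq:density}. Claim~(a) follows from the existence of uniform means for $(\varphi(a_n))$. For~(b), approximate this sequence uniformly by trigonometric polynomials.
\end{proof}

We next collect the properties of the set~$A$ of almost periodic points. Recall from~\cite{FH} that a nonexpansive map of a compact metric space onto itself is an isometry, and that an isometry of such a space into itself is onto.

\begin{lemma}\label{lem:A}
The map $T$ restricts to an isometry of $A$ onto itself, and $(T^nz)_{n\in\Z}$ is almost periodic for $z\in A$. For each $q\in\N^*$, the norm limit
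\begin{equation*}
T^qz:=\lim_{n\to q}T^nz
\end{equation*}
defines an isometry $T^q$ of $A$ onto itself.
\end{lemma}
\begin{proof}
Any two points of $A$ lie in a single compact set $G$ with $T(G)=G$, since a union of two such sets is again one. On~$G$ the map $T$ is a surjective isometry. Hence the supremum distance between the $n$-th and the $l$-th translate of $(T^kz)_{k\in\Z}$ equals $\norm{T^nz-T^lz}$, and the translates form a totally bounded set. Finally, $T^q$ is an isometry of $G$ into itself and therefore onto.
\end{proof}

The following observation will produce almost periodic points although we have no norm compactness to start from.

\begin{lemma}\label{lem:measure}
Assume that $C$ is norm closed. Let $\nu$ be a $T$-invariant Borel probability measure on~$C$ that is concentrated on a norm separable set. Then $\nu$-almost every point is almost periodic.
\end{lemma}
\begin{proof}
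By separability, almost every $z$ is such that the open ball $B(z,\varepsilon)$ in~$C$ has positive measure for all $\varepsilon>0$. Fix such a~$z$. From $B(z,\varepsilon)\subseteq T^{-n}B(T^nz,\varepsilon)$ we get
\begin{equation*}
\nu(B(T^nz,\varepsilon))\geq\nu(B(z,\varepsilon))>0\quad\text{for all }n.
\end{equation*}
Hence the orbit of $z$ has no infinite $2\varepsilon$-separated subset, and its closure~$G$ is compact. By Poincar\'e recurrence there are $n\geq1$ and $z'\in B(z,\varepsilon)$ with $T^nz'\in B(z,\varepsilon)$, which gives $\norm{T^nz-z}<2\varepsilon$. As $\varepsilon$ is arbitrary, $z$ lies in the closure of $\{T^nz\,|\,n\geq1\}$, which is~$T(G)$. Thus $T(G)=G$.
\end{proof}

\section{Opial's property and Ces\`aro means}\label{sect:opial}

In this section we work under the hypotheses of Theorem~\ref{thm:opial}. Fix $x\in C$, put $x_n:=T^nx$, and let $K\subseteq C$ be the weak closure of the orbit. Then $K$ is norm separable, and it is compact and metrizable in the weak topology. Also, closed balls are weakly closed and $C$ is norm closed. These facts are equally true for the weak$^*$ topology of a separable dual, as are Lemmas~\ref{lem:lorentz} and~\ref{lem:means}. The arguments below therefore cover that case as well.

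\begin{definition}
For $q\in\N^*$, let $c(q)\in K$ be the weak limit of $(x_n)$ along~$q$. We put
\begin{equation*}
r_q(z):=\lim_{n\to q}\norm{x_n-z}\quad\text{and}\quad\rho(q):=r_q(c(q)).
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:centre}
The point $c(q)$ is the unique minimizer of~$r_q$. The functions $\rho$ and $c$ are Borel measurable, where $K$ carries the norm topology.
\end{lemma}
\begin{proof}
Let $z\neq c(q)$. As $K$ is weakly metrizable, there is a subsequence of $(x_n)$ that converges weakly to $c(q)$ and along which the distances to $c(q)$ and $z$ tend to $r_q(c(q))$ and $r_q(z)$. Now \eqref{eq:opial} gives $r_q(c(q))<r_q(z)$. It follows that $\rho(q)=\inf_zr_q(z)$ is an infimum of continuous functions of~$q$ and hence upper semicontinuous. The map $c$ is continuous for the weak topology. Every norm open subset of $K$ is a countable union of closed balls of~$K$, which are weakly closed. So $c$ is Borel for the norm topology.
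\end{proof}

Although $T$ need not be weakly continuous, it respects almost all weak limits of the orbit:

\begin{proposition}\label{prop:generic}
For every invariant measure~$m$, we have $Tc(q)=c(q+1)$ and $c(q)\in A$ for $m$-almost every~$q$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:centre} and since $T$ is nonexpansive, we have
\begin{equation*}
\rho(q+1)\leq r_{q+1}(Tc(q))=\lim_{n\to q}\norm{Tx_n-Tc(q)}\leq\rho(q).
\end{equation*}
The two outer terms have the same integral, as $m$ is invariant. Hence equality holds for almost every~$q$. For such~$q$ the point $Tc(q)$ minimizes $r_{q+1}$, so that it equals $c(q+1)$.

Let $\nu$ be the image of $m$ under~$c$. It is concentrated on the separable set~$K$. For a Borel set $B\subseteq C$ we get
\begin{equation*}
\nu(T^{-1}B)=m\{q\,|\,Tc(q)\in B\}=m\{q\,|\,c(q+1)\in B\}=\nu(B).
\end{equation*}
We can now conclude by Lemma~\ref{lem:measure}.
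\end{proof}

So far, different invariant measures might lead to different almost periodic orbits, or to different phases on the same orbit. A second use of Opial's property rules this out.

\begin{proposition}\label{prop:phase}
There is a point $y\in A$ such that $c(q)=T^qy$ holds for every $q\in\N^*$ with $c(q)\in A$.
\end{proposition}
\begin{proof}
For $z\in A$ the sequence $(\norm{x_n-T^nz})$ is non-increasing. Denote its limit by~$\Delta(z)$. Since $T^nz$ converges to $T^qz$ in norm along~$q$, we have
\begin{equation}\label{eq:Delta}
r_q(T^qz)=\Delta(z)\quad\text{for all $z\in A$ and $q\in\N^*$}.
\end{equation}
Assume $c(q)\in A$, which holds for some~$q$ by Proposition~\ref{prop:generic}. By Lemma~\ref{lem:A} we can write $c(q)=T^qy_q$ with $y_q\in A$. For any other $z\in A$ we have $T^qz\neq c(q)$, so that Lemma~\ref{lem:centre} and~\eqref{eq:Delta} give
\begin{equation*}
\Delta(y_q)=r_q(c(q))<r_q(T^qz)=\Delta(z).
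\end{equation*}
Thus $y_q$ is the unique minimizer of $\Delta$ on~$A$. As $\Delta$ does not depend on~$q$, neither does~$y_q$.
\end{proof}

We can now assemble the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:opial}]
(a) Let $Rx$ be the point $y$ from Proposition~\ref{prop:phase}. For every invariant measure and almost every~$q$, the weak limit of $x_n-T^ny$ along~$q$ is $c(q)-T^qy=0$. By Lemma~\ref{lem:lorentz}, this sequence is weakly null in density. If $y'\in A$ has the same property, then $(|\varphi(T^ny-T^ny')|)$ is almost periodic with mean zero for each~$\varphi$. It therefore vanishes, and we get $y=y'$. This uniqueness implies $RT=TR$ and $Rz=z$ for $z\in A$.

Given $x,x'\in C$, Proposition~\ref{prop:generic} provides a single~$q$ along which the weak limits of both orbits lie in~$A$. Then $T^qRx-T^qRx'$ is the weak limit of $T^nx-T^nx'$ along~$q$. By Lemma~\ref{lem:A} and weak lower semicontinuity of the norm, we obtain
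\begin{equation*}
\norm{Rx-Rx'}=\norm{T^qRx-T^qRx'}\leq\norm{x-x'}.
\end{equation*}

(b) Lemma~\ref{lem:means} applies with $a_n=T^nRx$. The limit $Px$ is the norm limit of $(S_nRx)$. We have $\norm{S_nRx-S_nRx'}\leq\norm{x-x'}$ by~(a), so $P$ is nonexpansive. The equation $PT=P$ is clear.

(c) Let $G\subseteq C$ be compact with $T(G)=G$ and $Rx\in G$. Consider $u,v\in G$ and $z=\lambda u+(1-\lambda)v$ with $\lambda\in[0,1]$. We have $\norm{Tu-Tv}=\norm{u-v}$, while the distances from $Tz$ to $Tu$ and $Tv$ are at most $(1-\lambda)\norm{u-v}$ and $\lambda\norm{u-v}$. Strict convexity forces $Tz=\lambda Tu+(1-\lambda)Tv$. Hence the set $G'$ of all such~$z$ is again compact with $T(G')=G'$. By iterating the passage from $G$ to~$G'$, we see that $T$ is affine on the convex hull of~$G$. This yields $TS_nRx=S_nTRx$, and for $n\to\infty$ we get $TPx=Px$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renorm}]
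By a theorem of D.~van Dulst~\cite{vanDulst}, every separable Banach space has an equivalent norm $\norm{\cdot}$ with Opial's property. Choose functionals $\varphi_k$ of norm at most one that separate points, and put
\begin{equation*}
|z|^2:=\norm{z}^2+Q(z)\quad\text{with}\quad Q(z):=\sum_{k\in\N}2^{-k}\varphi_k(z)^2.
\end{equation*}
This defines an equivalent norm, which is strictly convex because $Q$ is a positive definite quadratic form. If $z_n\to z$ weakly, then $Q(z_n-z)\to0$ and $Q(z_n-z')\to Q(z-z')$. So $|\cdot|$ inherits Opial's property, and Theorem~\ref{thm:opial} applies. In the reflexive case, closed convex sets are weakly closed, and a fixed point makes all orbits bounded and hence relatively weakly compact.
\end{proof}

\section{Stable spaces and equilateral sequences}\label{sect:stable}

We now assume that $X$ is stable and that $(x_n)$ is relatively weakly compact and satisfies~\eqref{eq:almost-ne}. As before, $c(q)$ denotes the weak limit along~$q$, which lies in the weakly compact and metrizable closure~$K$ of the sequence. There is no longer a map that we could apply to~$c(q)$. We shall instead compare the sequence with its own distant terms.

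\begin{definition}
For $n\in\N$ and $p,q\in\N^*$ we put
\begin{equation*}
v_n(q):=\lim_{l\to q}\norm{x_n-x_l}\quad\text{and}\quad\kappa(p,q):=\lim_{n\to p}v_n(q).
\end{equation*}
Let $\theta(p)\in b\Z$ be the limit of the sequence $(n)_{n\in\N}$ along~$p$. Finally, let $\Omega\subseteq\N^*$ be the closure of the union of the supports of all invariant measures.
\end{definition}

Each $v_n$ is continuous, and $\kappa$ is continuous in its first argument. Stability says that $\kappa$ is symmetric, so it is continuous in the second argument as well.

\begin{lemma}\label{lem:compact}
For every invariant measure~$m$, the set $\{v_n\,|\,n\in\N\}$ is relatively norm compact in $L^2(m)$. Along any $p\in\N^*$, the functions $v_n$ converge to $\kappa(p,\cdot)$ in the norm of~$L^2(m)$.
\end{lemma}
\begin{proof}
The pointwise closure of this bounded set consists of the functions $v_n$ and $\kappa(p,\cdot)$, all of which are continuous. By Grothendieck's theorem~\cite{Grothendieck}, a bounded set of continuous functions on a compact space is weakly compact if it is pointwise compact, and the two topologies then agree on it. In particular, $v_n\to\kappa(p,\cdot)$ along~$p$ in the weak topology of $C(\N^*)$, and hence in that of $L^2(m)$. Weakly convergent sequences in $C(\N^*)$ converge in the norm of $L^2(m)$, by dominated convergence. Thus the Eberlein--\v Smulian theorem gives relative norm compactness, which turns weak convergence along~$p$ into norm convergence.
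\end{proof}

The following takes the place of Proposition~\ref{prop:phase}.

\begin{proposition}\label{prop:kappa}
If $\theta(p)=\theta(p')$, then $\kappa(p,q)=\kappa(p',q)$ holds for all $q\in\Omega$.
\end{proposition}
\begin{proof}
Fix an invariant measure~$m$. The formula $(Vh)(q):=h(q+1)$ defines a surjective linear isometry of $L^2(m)$. From~\eqref{eq:almost-ne} we get $v_{n+t}(q+t)\leq v_n(q)+\varepsilon_n$. With $q+n$ in place of~$q$, this reads
\begin{equation*}
V^{n+t}v_{n+t}\leq V^nv_n+\varepsilon_n\quad\text{for all }n,t\in\N,
\end{equation*}
pointwise on~$\N^*$. Hence the uniformly bounded functions $V^nv_n$ converge pointwise, and thus in $L^2(m)$, to some function~$w$. It follows that
\begin{equation}\label{eq:v-w}
\lim_{n\to\infty}\norm{v_n-V^{-n}w}_{L^2(m)}=0.
\end{equation}
By Lemma~\ref{lem:compact}, the closure of $\{V^{-n}w\,|\,n\in\N\}$ is compact. The isometry $V^{-1}$ maps it into itself and hence onto itself. By Lemma~\ref{lem:A}, applied to $V^{-1}$, the sequence $(V^{-n}w)_{n\in\Z}$ is almost periodic. So it extends to a continuous function $W:b\Z\to L^2(m)$. Now \eqref{eq:v-w} and Lemma~\ref{lem:compact} give
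\begin{equation*}
\kappa(p,\cdot)=W(\theta(p))=W(\theta(p'))=\kappa(p',\cdot)\quad\text{in }L^2(m).
\end{equation*}
Since $\kappa(p,\cdot)$ and $\kappa(p',\cdot)$ are continuous, they agree on the support of~$m$. As $m$ was arbitrary, they agree on~$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first derive (ii) from~(i). Consider $p,p'\in\Omega$ with $\theta(p)=\theta(p')$. Proposition~\ref{prop:kappa} and the symmetry of $\kappa$ yield
\begin{equation*}
\kappa(p,p)=\kappa(p',p)=\kappa(p,p')=\kappa(p',p')=:D.
\end{equation*}
Let $p_j$ be $p$ for even and $p'$ for odd~$j$, and let $d$ be a metric for the weak topology on~$K$. Recursively choose $n_1<n_2<\dots$ such that we have
\begin{gather*}
d(x_{n_j},c(p_j))<1/j,\qquad|v_{n_j}(p)-D|<1/j,\qquad|v_{n_j}(p')-D|<1/j,\\
\bigl|\norm{x_{n_i}-x_{n_j}}-v_{n_i}(p_j)\bigr|<1/j\quad\text{for all }i<j.
\end{gather*}
This is possible because each of these finitely many conditions holds for a set of $n_j$ that belongs to~$p_j$. For $i<j$ the distance $\norm{x_{n_i}-x_{n_j}}$ is within $2/i$ of~$D$. So $(x_{n_j})$ is asymptotically equilateral, and it has $c(p)$ and $c(p')$ as weak cluster points. By~(i) we get $c(p)=c(p')$.

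The set $\theta(\Omega)$ is non-empty, closed and invariant under addition of~$1$, so it is all of~$b\Z$. By the previous paragraph there is a function $a:b\Z\to K$ with $c=a\circ\theta$ on~$\Omega$. It is weakly continuous, since $c$ is weakly continuous and a continuous surjection between compact Hausdorff spaces is a quotient map. With $a_n:=a(n)$, the sequence $(\varphi(a_n))$ is therefore almost periodic for each~$\varphi$. Along any $q\in\Omega$, the weak limit of $x_n-a_n$ is $c(q)-a(\theta(q))=0$. Lemma~\ref{lem:lorentz} now gives~(ii).

Lemma~\ref{lem:means} shows that (ii) implies~(iii). Finally, assume that (i) fails. Then some asymptotically equilateral sequence has disjoint subsequences with weak limits $y\neq y'$. Fix a set $E\subseteq\N$ that has no natural density. Form a new sequence by placing terms of the first subsequence at the positions in~$E$ and terms of the second at the other positions, without repetition. The result is asymptotically equilateral, hence almost nonexpansive, and it is relatively weakly compact. For a functional with $\varphi(y)\neq\varphi(y')$, the Ces\`aro means of its values diverge. So (iii) fails.
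\end{proof}

\begin{remark}\label{rem:orbit}
The sequence $(z_n)$ from the last step can be turned into a true orbit if there is a point~$v$ with $\limsup\norm{z_n-v}<D$, where $D>0$ is the limit of the mutual distances. In a uniformly convex space, the midpoint of two sufficiently late terms will do. We may assume $v=0$ and $\norm{z_n}\leq D-\gamma$ with $\gamma>0$. Put $\delta_n:=\lambda^{n+1}$ for a small $\lambda>0$, and select the terms so sparsely that $\norm{z_n-z_l}$ is within $\delta_n^2$ of~$D$ for $n<l$. The points $x_n:=(1+\delta_n)z_n$ satisfy $x_n-x_l=(1+\delta_n)(z_n-z_l)+(\delta_n-\delta_l)z_l$, which gives
\begin{equation*}
D+\gamma\delta_n/2\leq\norm{x_n-x_l}\leq D+3D\delta_n\quad\text{for }n<l
\end{equation*}
when $\lambda\leq\min\{1,\gamma/4\}$. If also $3D\lambda\leq\gamma/2$, then $x_n\mapsto x_{n+1}$ is a nonexpansive map, and its Ces\`aro means still diverge weakly.
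\end{remark}

\section{Ces\`aro means in $L^1$}\label{sect:L1}

Any countable subset of $L^1(\mu)$ is supported on a $\sigma$-finite set, so we may assume that $\mu$ is $\sigma$-finite. Let $H:=L^2(\mu\otimes\mathrm dt)$, where $\mathrm dt$ is Lebesgue measure on~$\R$. We define $\Phi:L^1(\mu)\to H$ by
\begin{equation*}
(\Phi f)(\omega,t):=\begin{cases}
1&\text{if }0<t<f(\omega),\\
-1&\text{if }f(\omega)<t<0,\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
Up to a null set, $|\Phi f-\Phi g|$ is the indicator function of the region between the graphs of $f$ and~$g$. Hence we have
\begin{equation}\label{eq:Phi}
\norm{\Phi f-\Phi g}_H^2=\norm{f-g}_1.
\end{equation}
On weakly compact sets, this nonlinear map can be approximately undone by a linear one:

\begin{lemma}\label{lem:B}
For a relatively weakly compact set $F\subseteq L^1(\mu)$ and $\varepsilon>0$, there is a bounded linear operator $B:H\to L^1(\mu)$ with $\norm{f-B\Phi f}_1\leq\varepsilon$ for all $f\in F$.
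\end{lemma}
\begin{proof}
By the Dunford--Pettis criterion there are a set $E$ of finite measure and a number $M$ such that all $f\in F$ satisfy
\begin{equation*}
\int_{E^c}|f|\,\mathrm d\mu+\int\max\{|f|-M,0\}\,\mathrm d\mu\leq\varepsilon.
\end{equation*}
Put $B\xi:=1_E\cdot\int_{-M}^M\xi(\cdot,t)\,\mathrm dt$. This operator has norm at most $(2M\mu(E))^{1/2}$. The function $B\Phi f$ is the truncation of $1_E\cdot f$ at height $\pm M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L1}]
We verify condition~(i) of Theorem~\ref{thm:stable} in the stable space $L^1(\mu)$. Let $(z_n)$ be relatively weakly compact and asymptotically equilateral, with mutual distances tending to~$D$. Suppose that two subsequences of the bounded sequence $(\Phi z_n)$ converge weakly to $\xi$ and~$\xi'$, and that their norms converge to $s$ and~$s'$. By taking iterated limits in~\eqref{eq:Phi}, we get
\begin{equation*}
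D=2s^2-2\norm{\xi}^2=2s'^2-2\norm{\xi'}^2=s^2+s'^2-2\langle\xi,\xi'\rangle.
\end{equation*}
Subtracting the average of the first two expressions from the third gives $\norm{\xi-\xi'}^2=0$. So $(\Phi z_n)$ converges weakly. By Lemma~\ref{lem:B}, the sequence $(z_n)$ is a uniform limit of weakly convergent sequences. It is thus weakly Cauchy, and it converges weakly by compactness.

Theorem~\ref{thm:stable} and Lemma~\ref{lem:means} now yield the claim for $r=1$. For $1<r\leq2$, every separable subspace of $L^r(\mu)$ embeds linearly and isometrically into an $L^1$-space~\cite{BDCK}, so this case follows as well.

Now let $r>2$. Take independent random variables $Y_n$ on $[0,1]$ that equal $1$ with probability $\varepsilon$ and $0$ otherwise. We have $\mathbb E|Y_0-Y_1|^r=2\varepsilon(1-\varepsilon)$. For the convex function $h(t):=\mathbb E|Y_0+Y_1-t|^r$ and $t\in[0,1]$ we get
\begin{equation*}
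h(t)\leq t^r+2\varepsilon(1-\varepsilon)(1-t)+2^r\varepsilon^2.
\end{equation*}
At $t=\varepsilon^{1/(r-1)}$ this gives $h(t)-2\varepsilon(1-\varepsilon)\leq-\varepsilon t+(2+2^r)\varepsilon^2$, which is negative for small~$\varepsilon$ because $r>2$. As $h$ tends to infinity in both directions, the equation $h(t)=2\varepsilon(1-\varepsilon)$ has two solutions. Pick one with $t\neq2\varepsilon$. For a set $E\subseteq\N$ without density, put $x_n:=Y_n$ if $n\in E$ and $x_n:=t-Y_n$ otherwise. All mutual distances of the $x_n$ are equal, so $x_n\mapsto x_{n+1}$ is an isometry of a bounded subset of $L^r[0,1]$. The integral of $x_n$ is $\varepsilon$ for $n\in E$ and $t-\varepsilon\neq\varepsilon$ otherwise. Hence the Ces\`aro means do not converge weakly.
\end{proof}

The theorem of Kobayasi and Miyadera and the convergence of averaged iterations have counterparts in $L^1$ as well.

\begin{corollary}\label{cor:KobMiy}
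Let $C\subseteq L^1(\mu)$ and $x\in C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Assume that the orbit of $x$ is relatively weakly compact and that the sequences $(\norm{T^nx-T^{n+i}x})_n$ converge uniformly in~$i$. Then $S_nT^kx$ converges in norm, uniformly in~$k$.
\item If $C$ is weakly compact and convex, then the iterates of $x$ under $(I+T)/2$ converge weakly.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Put $\xi_n:=\Phi T^nx$. By~\eqref{eq:Phi}, the map $\xi_n\mapsto\xi_{n+1}$ is well defined and nonexpansive. Extend it to $H$ by Kirszbraun's theorem, and compose with the nearest point projection onto the closed convex hull of the~$\xi_n$. This gives a nonexpansive self-map of a bounded closed convex set in Hilbert space, which has a fixed point. The sequences $(\norm{\xi_n-\xi_{n+i}})_n$ converge uniformly in~$i$, again by~\eqref{eq:Phi}. By~\cite{KobMiy}, the means $\frac1n\sum_{i<n}\xi_{k+i}$ converge in norm, uniformly in~$k$. For $B$ as in Lemma~\ref{lem:B}, their images under~$B$ are within $\varepsilon$ of $S_nT^kx$. As $\varepsilon$ is arbitrary, the claim follows.

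(b) The iterates $u_k$ satisfy $\norm{u_{k+1}-u_k}\to0$, by a theorem of S.~Ishikawa~\cite{Ishikawa} that holds in every Banach space. So $u_k-\frac1n\sum_{i<n}u_{k+i}$ tends to zero as $k\to\infty$, for each fixed~$n$. By Corollary~\ref{cor:L1}, these means converge weakly as $n\to\infty$, uniformly in~$k$. Hence $(u_k)$ converges weakly to the same limit.
\end{proof}

\section{Failure under local uniform convexity}\label{sect:example}

With the maximum norm on $\R\oplus\ell^2$, the first coordinate of a nonexpansive map can depend quite freely on the second. The following construction retains this familiar freedom on a sphere that contains no segment. It shows that the strict inequality in~\eqref{eq:opial} cannot be relaxed in Theorem~\ref{thm:opial}, and that uniform convexity cannot be localized in Theorem~\ref{thm:classical}.

\begin{proposition}\label{prop:example}
There is an equivalent norm on $\R\oplus\ell^2$ that is locally uniformly convex, is uniformly smooth, and satisfies~\eqref{eq:opial} with $\leq$ in place of~$<$, together with a nonexpansive map $T$ on this space such that $T0=0$ and $(S_nx)$ fails to converge weakly for some~$x$.
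\end{proposition}
\begin{proof}
Write $|y|$ for the usual norm of $y\in\ell^2$, and put
\begin{equation*}
w(y):=\sum_{k\in\N}w_ky_k^2\quad\text{with}\quad w_k:=2^{-k-4},\qquad\vartheta(s):=\max\{2|s|-1,0\}^3.
\end{equation*}
We consider the $C^2$-function
\begin{equation*}
F(s,y):=|y|^2+s^2w(y)+\vartheta(s).
\end{equation*}
Let $w(\cdot,\cdot)$ be the bilinear form of~$w$. For $|s|\leq1$, the second derivative of $s^2w(y)$ in a direction $(\sigma,\eta)$ is
\begin{equation*}
2\sigma^2w(y)+8s\sigma\,w(y,\eta)+2s^2w(\eta)\geq\sigma^2w(y)-14s^2w(\eta)\geq\sigma^2w(y)-|\eta|^2.
\end{equation*}
On the strip $|s|\leq1$, the second derivative of $F$ is therefore at least
\begin{equation}\label{eq:hessian}
|\eta|^2+\sigma^2w(y).
\end{equation}
The set $\{F\leq1\}$ lies in this strip. It is thus the unit ball of an equivalent norm $\norm{\cdot}$, with unit sphere $\{F=1\}$.

If the sphere contained a segment, then \eqref{eq:hessian} would force $\eta=0$ and then $y=0$ along it. But $F(s,0)=1$ holds only for $s=\pm1$. So the norm is strictly convex. Suppose that $u=(s,y)$ and $u_n=(s_n,y^{(n)})$ lie on the sphere with $\norm{u+u_n}\to2$. Then $F((u+u_n)/2)\to1$, while \eqref{eq:hessian} gives
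\begin{equation*}
F\left(\frac{u+u_n}{2}\right)\leq1-\frac{|y-y^{(n)}|^2}{8}.
\end{equation*}
Hence $y^{(n)}\to y$, so that $(u_n)$ is relatively compact, and strict convexity yields $u_n\to u$. This is local uniform convexity. On the sphere we have $F'(u)u\geq1$, by convexity and $F(0)=0$. So the support functional $F'(u)/(F'(u)u)$ is a Lipschitz function of~$u$, which implies uniform smoothness.

Directly from the definition of $F$ we obtain
\begin{equation}\label{eq:norm-est}
\norm{(s,y)}\geq|y|=\norm{(0,y)},\qquad\norm{(s,y)}^2\leq|y|^2+w(y)\quad\text{if }|s|\leq|y|/2.
\end{equation}
For the last inequality, divide $(s,y)\neq0$ by $(|y|^2+w(y))^{1/2}$ and note that $\vartheta$ vanishes on $[-1/2,1/2]$. A weakly null sequence has first coordinates that tend to zero. So the first part of~\eqref{eq:norm-est} and Opial's property of $\ell^2$ give the non-strict form of~\eqref{eq:opial}.

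Let $U$ be the weighted shift on $\ell^2$ with $Ue_k=(1+w_{k+1})^{-1/2}e_{k+1}$. It satisfies $|Uy|^2+w(Uy)=|y|^2$. For a set $E\subseteq\N$ without density, we define
\begin{equation*}
T(s,y):=(g(Uy),Uy)\quad\text{with}\quad g(y):=\frac12\cdot\sup_{k\in E}|y_k|.
\end{equation*}
Since $g$ has Lipschitz constant $1/2$, we can apply~\eqref{eq:norm-est} to get
\begin{equation*}
\norm{T(s,y)-T(s',y')}^2\leq|U(y-y')|^2+w(U(y-y'))=|y-y'|^2\leq\norm{(s,y)-(s',y')}^2.
\end{equation*}
So $T$ is nonexpansive with $T0=0$. We have $U^ne_0=c_ne_n$, where $c_n$ converges to a positive limit because $\sum w_k$ is finite. For $x=(0,e_0)$ and $n\geq1$, the first coordinate of $T^nx$ is $c_n/2$ if $n\in E$ and zero otherwise. Its Ces\`aro means diverge.
\end{proof}

\noindent
{\bf Final Comment:} Two matters are not settled here. First, we have no necessary and sufficient condition for the ergodic theorem on convex domains; Opial's property is not necessary, as Corollary~\ref{cor:L1} shows. Secondly, our proofs of Theorems~\ref{thm:opial} and~\ref{thm:stable} give no rate of metastability. The reduction in Corollary~\ref{cor:KobMiy}(a) is explicit, however. There the bounds of Freund and Kohlenbach~\cite{FK} carry over to~$L^1$, with the numbers $M$ and $\mu(E)$ from Lemma~\ref{lem:B}, as functions of~$\varepsilon$, as additional input.

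\end{document}
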